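\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{corollary}[theorem]{COROLLARY}
\newcommand{\R}{\mathbb R}
\newcommand{\bv}{\mathbf v}
\newcommand{\tr}{\tilde r}
\newcommand{\hh}{\tilde h}
\newcommand{\tK}{\tilde K}
\newcommand{\eH}{e^{i\frac{t}{\hbar}H}}
\newcommand{\eO}{e^{-i\frac{t}{\hbar}H_0}}

\begin{document}

\title{The Aharonov-Bohm Ansatz and Tonomura et al. Experiments.\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
According to the Aharonov-Bohm Ansatz, an electron that crosses the hole of a toroidal magnet moves freely and only acquires a phase. Ballesteros and Weder [J. Math. Phys. {\bf 50}, 122108 (2009)] proved this for gaussian wave packets, with the magnets and energies of Tonomura et al. Their error bound is explicit, holds at all times, and covers the scattering operator. Its proof is long and computer assisted. We give a short proof whose constants can be checked by hand. We truncate the Ansatz to a ball that travels and spreads with the packet, and we apply a single Duhamel estimate on three time intervals. The resulting bound is smaller than the original one in each of its three terms, and it holds for packets of every size.
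\end{abstract}

\section{Introduction}

A classical charge feels a magnetic field only at the points that it visits. A quantum charge is coupled to the magnetic potential, and so its phase can record a flux confined to a region that it never enters. This is the effect described by Aharonov and Bohm \cite{ab}. Tonomura et al. \cite{to1,to2} observed it with toroidal magnets, which confine the field.

The prediction rests on an approximate solution to the Schr\"odinger equation, the Aharonov-Bohm Ansatz. Ballesteros and Weder \cite{bw} bounded its error under the experimental conditions, building on their high-velocity analysis \cite{bw1} and on the method of Enss and Weder \cite{ew}. They use a cutoff fixed around the magnet and a phase obtained by integrating the potential along straight lines. The remainders then contain the field, the potential, the cutoff and their derivatives, all of which are constructed and estimated explicitly. The resulting time integrals are bounded by computer over eleven partitions of the range of packet sizes.

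We know of no other proof of that bound. The sequel \cite{bw2} treats general magnets and wave packets, with an error of order $v^{-\rho}$, $0<\rho<1$, at high velocity $v$. Eskin \cite{es} proves the existence of the effect by means of solutions concentrated near rays that avoid the obstacle. His estimates are asymptotic and are made on short time intervals.

Here we prove the theorem of \cite{bw} with a cutoff attached to the electron. On its support the potential is a gradient, so the potential drops out of the estimates exactly. The cutoff also spreads at the same rate as the packet, and this cancels the remainders that grow with the velocity.

The tools are classical. The Duhamel argument is Cook's method \cite{co}, and localization near a classical trajectory is standard in time-dependent scattering theory, see for example \cite{ew}. Killip, Visan and Zhang \cite{kvz} use cutoffs and Duhamel's formula for gaussian packets that miss a convex obstacle. Our variables are those of the lens transform \cite{ni,ta}. What we add is the choice of the ball and of the time intervals, which makes these tools give the full quantitative theorem. No estimate from the papers above is used.

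\subsection{Tonomura et al. Experiments}

We keep the model and the notation of \cite{bw}. The magnet is
\[
\tK:=\{x\in\R^3:\ \tr_1\le (x_1^2+x_2^2)^{1/2}\le \tr_2,\ |x_3|\le \hh\},
\]
where $0<\tr_1<\tr_2$ and $\hh>0$. The electron moves in $\Lambda:=\R^3\setminus\tK$. It has mass $M$, charge $q$ and velocity $\bv=(0,0,v)$, $v>0$, and we put $m:=M/\hbar$. The experimental values, as listed in Section 5.1 of \cite{bw}, are
\begin{equation}\label{data}
\begin{gathered}
\hh=10^{-6}\,{\rm cm},\qquad \tr_1\in\{1.5,\ 1.75\}\times10^{-4}\,{\rm cm},\\
mv\in\{1.4491,\ 1.6201,\ 1.9842\}\times10^{10}\,{\rm cm}^{-1}.
\end{gathered}
\end{equation}
We only need two consequences of (\ref{data}):
\begin{equation}\label{hyp}
\tr_1\ge150\,\hh,\qquad mv\,\tr_1\ge 2\times10^6.
\end{equation}

\subsection{The Aharonov-Bohm Ansatz}

Let $A$ be the magnetic potential multiplied by $q/\hbar c$. As in \cite{bw}, it is a real $C^1$ vector field, supported in the convex hull of $\tK$, with ${\rm curl}\,A=0$ in $\Lambda$. The Hamiltonians are
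\[
H_0:=-\frac{\hbar^2}{2M}\Delta\ \text{ in } L^2(\R^3),\qquad
H:=\frac{\hbar^2}{2M}(-i\nabla-A)^2\ \text{ in } L^2(\Lambda),
\]
the second with the Dirichlet boundary condition. If $J$ denotes restriction to $\Lambda$, the wave and scattering operators are
\[
W_\pm:=\text{s-}\!\!\lim_{t\to\pm\infty}\eH J\eO,\qquad S:=W_+^*W_-.
\]
The incoming state is the normalized gaussian
\[
\varphi_\bv(x):=(\sigma^2\pi)^{-3/4}\,e^{im\bv\cdot x}\,e^{-x^2/2\sigma^2},
\]
whose width $\sigma>0$ is called the variance in \cite{bw}. Its free evolution, and the exact solution with the same behavior as $t\to-\infty$, are
\[
\psi_{\bv,0}(t):=\eO\varphi_\bv,\qquad \psi_\bv(t):=e^{-i\frac t\hbar H}W_-\varphi_\bv.
\]

Cut $\Lambda$ along the surface $\mathcal S:=\{x: x_3=0,\ x_1^2+x_2^2>\tr_2^2\}$. The open set $\mathcal D:=\Lambda\setminus\mathcal S$ is simply connected. Hence there is a unique $\lambda=\lambda_{A,0}\in C^2(\mathcal D)$ with $\nabla\lambda=A$ that vanishes below the magnet. Above the magnet it is constant, and so
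\begin{equation}\label{lambda}
\lambda=\lambda_-:=0\ \text{ for } x_3<-\hh,\qquad \lambda=\lambda_+:=\Phi\ \text{ for } x_3>\hh.
\end{equation}
By Stokes' theorem $\Phi=\frac{q}{\hbar c}\tilde\Phi$, where $\tilde\Phi$ is the flux through a cross section of the magnet. The Aharonov-Bohm Ansatz is
\[
\psi_{AB,\bv}(t):=e^{i\lambda}J\psi_{\bv,0}(t).
\]

\subsection{The Main Results}

\begin{theorem}\label{main}
Assume (\ref{hyp}). For every $\sigma>0$ and every $t\in\R$, each of the norms
\begin{equation}\label{norms}
\|\psi_\bv(t)-\psi_{AB,\bv}(t)\|_{L^2(\Lambda)},\qquad
\|S\varphi_\bv-e^{i\Phi}\varphi_\bv\|_{L^2(\R^3)}
\end{equation}
is at most
\begin{equation}\label{bound}
7\,e^{-\frac{33}{34}\frac{\tr_1^2}{2\sigma^2}}+8200\,e^{-\frac{33}{34}\frac{(\sigma mv)^2}{2}}+10^{-120}.
\end{equation}
\end{theorem}

The bound in \cite{bw} is written with the radius $r_1:=\frac{49}{50}\tr_1$, which is fixed in Sections 4.4 and 5.2 there. Since $(49/50)^2<33/34$, Theorem \ref{main} contains it.

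\begin{corollary}[Theorem 1.1 of \cite{bw}]
For the magnets and energies (\ref{data}), every $\sigma\in[\frac{4.5}{mv},\frac{\tr_1}{2}]$ and every $t\in\R$, each of the norms (\ref{norms}) is at most
\[
7\,e^{-\frac{r_1^2}{2\sigma^2}}+177\times10^3\,e^{-\frac{33}{34}\frac{(\sigma mv)^2}{2}}+10^{-100}.
\]
\end{corollary}

Section 2 introduces the moving variables. Section 3 estimates the error produced on one time interval, and Section 4 deduces Theorem \ref{main}. Sections 5 and 6 comment on the result. Two elementary computations for the free gaussian are in the Appendix.

\section{Notations and Definitions}

We write $\|\cdot\|$ for $L^2$ norms. Throughout, the time $t\in\R$ and the angle $\tau\in(-\pi/2,\pi/2)$ are related by
\[
t=m\sigma^2\tan\tau.
\]
The width of the free packet, and the squared distance to its center in units of that width, are
\begin{equation}\label{ws}
w:=\frac{\sigma}{\cos\tau}=\Big(\sigma^2+\frac{t^2}{m^2\sigma^2}\Big)^{1/2},\qquad
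s=s(x,t):=\frac{|x-\bv t|^2}{w^2}.
\end{equation}
Note that $dt/d\tau=mw^2$ and $vt/w=\sigma mv\sin\tau$. With $\theta:=0.993$ we define
\begin{equation}\label{b}
b(\tau):=\theta\,\frac{\tr_1^2+(vt)^2}{w^2}
=\theta\Big(\frac{\tr_1^2}{\sigma^2}\cos^2\tau+(\sigma mv)^2\sin^2\tau\Big).
\end{equation}
The last expression also defines $b(\pm\pi/2)$. Finally, we set
\begin{equation}\label{U}
U(\tau):=\eH\psi_{AB,\bv}(t)\ \text{ for } |\tau|<\frac\pi2,\qquad
U\Big(\pm\frac\pi2\Big):=e^{i\lambda_\pm}W_\pm\varphi_\bv.
\end{equation}
These vectors have norm at most one. We do not assume that $U$ is continuous at the endpoints.

\section{Time Evolution of the Electron Wave Packet}

About $H$ we only use that it is a self-adjoint extension of its differential expression on $C_0^\infty(\Lambda)$. Being closed, it is then given by that expression on every function of the Sobolev space $\mathcal H_2(\R^3)$ that vanishes near $\tK$.

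\subsection{Wave and Scattering Operators}\label{wave}

For completeness we recall why $W_\pm$ exist and are isometric \cite{co,bw1}. Let $\chi$ be smooth, zero near the convex hull of $\tK$, and one outside a bounded set. For a Schwartz function $\phi$, both $\eO\phi$ and its gradient are $O(|t|^{-3/2})$ uniformly in $x$. The operator $H\chi-\chi H_0$ has order one and compactly supported coefficients. Hence $\eH\chi\eO\phi$ has an integrable derivative, and it converges as $t\to\pm\infty$. The same decay gives $\|(J-\chi)\eO\phi\|\to0$ and $\|J\eO\phi\|\to\|\phi\|$. By density, $W_\pm$ exist and $W_\pm^*W_\pm=I$.

\subsection{The Moving Ball}

\begin{lemma}\label{ball}
Assume that $\tr_1\ge150\,\hh$. For $|\tau|<\pi/2$ the closed ball $B_\tau:=\{x: s(x,t)\le b(\tau)\}$ is contained in $\mathcal D$. If $\tau$ is close enough to $\pm\pi/2$, then $\lambda=\lambda_\pm$ on $B_\tau$.
\end{lemma}

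\begin{proof}
A point $x\in\tK\cup\mathcal S$ satisfies $x_1^2+x_2^2\ge\tr_1^2$ and $|x_3|\le\hh$. Since $2\tr_1|vt|\le\tr_1^2+(vt)^2$ and $149/150>\theta$,
\[
|x-\bv t|^2\ge\tr_1^2+(vt)^2-2\hh|vt|
\ge\Big(1-\frac{\hh}{\tr_1}\Big)\big(\tr_1^2+(vt)^2\big)>w^2\,b(\tau).
\]
Thus $x\notin B_\tau$. Next, on $B_\tau$ we have $\pm x_3\ge\pm vt-\theta^{1/2}(\tr_1^2+(vt)^2)^{1/2}$. The right-hand side tends to $+\infty$ as $t\to\pm\infty$, so (\ref{lambda}) gives the second statement.
\end{proof}

\subsection{The Error on One Time Interval}

\begin{lemma}\label{interval}
Assume that $\tr_1\ge150\,\hh$. Let $-\pi/2\le\tau_1<\tau_2\le\pi/2$, and let $\beta$ be the minimum of $b$ on $[\tau_1,\tau_2]$. Then
\begin{equation}\label{key}
\|U(\tau_2)-U(\tau_1)\|\le\big(6.2+2600\,(\tau_2-\tau_1)\big)\,e^{-0.49\,\beta}.
\end{equation}
\end{lemma}

\begin{proof}
If $\beta<1$ the right-hand side exceeds $2$, so we assume $\beta\ge1$. Let $F$ be the $C^1$ function
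\[
F(s):=\begin{cases}
1,& s\le\beta-1,\\
1-2(s-\beta+1)^2,&\beta-1\le s\le\beta-\frac12,\\
2(\beta-s)^2,&\beta-\frac12\le s\le\beta,\\
0,&s\ge\beta.
\end{cases}
\]
Then $0\le F\le1$, $|F'|\le2$, and $|F''|\le4$ almost everywhere. For $\tau\in[\tau_1,\tau_2]$ with $|\tau|<\pi/2$ we put
\[
u(t):=F(s)\,\psi_{AB,\bv}(t),\qquad V(\tau):=\eH u(t).
\]
By (\ref{tail}), at every time the norm of $\psi_{\bv,0}$ over the region $s\ge\beta-1$ is at most
\[
T:=(4e^2\beta/\pi)^{1/4}\,e^{-\beta/2}.
\]

\emph{The ends of the interval.} If $|\tau_j|<\pi/2$, then $\|U(\tau_j)-V(\tau_j)\|\le T$, because $F=1$ for $s\le\beta-1$. Suppose that $\tau_j=\pm\pi/2$. Since $u(t)$ is supported in $B_\tau$, Lemma \ref{ball} gives $u(t)=e^{i\lambda_\pm}F(s)J\psi_{\bv,0}(t)$ for $\tau$ near $\tau_j$. So $V(\tau)$ lies within $T$ of $e^{i\lambda_\pm}\eH J\psi_{\bv,0}(t)$, which tends to $U(\tau_j)$. In this case, therefore, $\limsup_{\tau\to\tau_j}\|U(\tau_j)-V(\tau)\|\le T$.

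\emph{The interior.} The function $u(t)$ belongs to $\mathcal H_2$, and by Lemma \ref{ball} its support is a compact subset of $\mathcal D$. Hence it is in the domain of $H$. Moreover, $t\mapsto u(t)$ is differentiable in $L^2$, so $V$ is differentiable. In $\mathcal D$ we have $(-i\nabla-A)e^{i\lambda}=e^{i\lambda}(-i\nabla)$. Together with $dt/d\tau=mw^2$ and the identity (\ref{comm}), this gives
\begin{align*}
V'(\tau)&=-iw^2\,\eH e^{i\lambda}\Big(im\partial_t+\frac12\Delta\Big)\big(F(s)\psi_{\bv,0}\big)\\
&=-i\,\eH e^{i\lambda}\big(2sF''(s)+(3-2s)F'(s)\big)\psi_{\bv,0}.
\end{align*}
The last factor in parentheses vanishes unless $\beta-1\le s\le\beta$. There its modulus is at most
\[
8s+2|3-2s|=\max(12s-6,\,4s+6)\le12\beta.
\]
Thus $\|V'(\tau)\|\le12\beta T$. The mean value inequality and the estimates at the two ends yield
\begin{equation}\label{raw}
\|U(\tau_2)-U(\tau_1)\|\le 2T+12\beta T\,(\tau_2-\tau_1).
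\end{equation}

\emph{The constants.} We use $\beta^pe^{-\beta/100}\le(100p/e)^p$ with $p=1/4$ and $p=5/4$:
\[
T\,e^{0.49\beta}\le\Big(\frac{100e}{\pi}\Big)^{1/4}<3.1,\qquad
\beta T\,e^{0.49\beta}\le\frac{125}{e}\Big(\frac{500e}{\pi}\Big)^{1/4}<46\times4.6.
\]
As $12\times46\times4.6<2600$, (\ref{raw}) implies (\ref{key}).
\end{proof}

\section{Final Estimates. Proof of Theorem \ref{main}}

By (\ref{U}), the unitarity of $\eH$, and $W_+^*W_+=I$,
\begin{align*}
\|\psi_\bv(t)-\psi_{AB,\bv}(t)\|&=\|U(-\pi/2)-U(\tau)\|,\\
S\varphi_\bv-e^{i\Phi}\varphi_\bv&=W_+^*\big(U(-\pi/2)-U(\pi/2)\big).
\end{align*}
Since $\|W_+^*\|=1$, it is enough to bound $\|U(\tau)-U(-\pi/2)\|$ by (\ref{bound}) for every $\tau\in(-\pi/2,\pi/2]$.

Let $\delta:=1.5\times10^{-4}$, and divide $[-\pi/2,\tau]$ at those of the points $\pm\delta$ that lie in its interior. There is at most one central piece, contained in $[-\delta,\delta]$. There are at most two outer pieces, of total length less than $\pi$. By (\ref{b}), $b$ is even and is monotone on $[0,\pi/2]$. Hence $b\ge\min(b(0),b(\delta))$ on the central piece, and $b\ge\min(b(\delta),b(\pi/2))$ on the outer ones. We apply Lemma \ref{interval} to each piece. Since
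\[
6.2+2600\times2\delta<7,\qquad 2\times6.2+2600\,\pi<8200,
\]
we obtain
\begin{equation}\label{three}
\|U(\tau)-U(-\pi/2)\|\le7\,e^{-0.49\,b(0)}+8200\,e^{-0.49\,b(\pi/2)}+8207\,e^{-0.49\,b(\delta)}.
\end{equation}
Now $b(0)=\theta\tr_1^2/\sigma^2$, $b(\pi/2)=\theta(\sigma mv)^2$, and $0.49\,\theta>0.486>33/68$. So the first two terms of (\ref{three}) are bounded by the first two terms of (\ref{bound}). In the third term, the inequality of the arithmetic and geometric means eliminates $\sigma$. Indeed, by (\ref{b}) and (\ref{hyp}),
\[
b(\delta)\ge\theta\,mv\,\tr_1\sin2\delta\ge0.993\times(2\times10^6)\times(2.99\times10^{-4})>590.
\]
That term is therefore less than $8207\,e^{-289}<10^4\times10^{-125}<10^{-120}$. This proves the theorem. \qed

\section{Physical Interpretation of the Error Bound}

Ballesteros and Weder attribute their two exponential terms to the size of the packet and to its opening angle. In the proof above both come from one function. By Lemma \ref{ball}, $b(\tau)^{1/2}$ is a lower bound for the distance from the center of the packet to $\tK\cup\mathcal S$, measured in widths of the packet. Inside the hole it is about $\tr_1/\sigma$. Far from the magnet it is about $\sigma mv$, which is the speed of the center divided by the speed of spreading. Formula (\ref{b}) shows that $b$ stays between these two extreme values at all other times.

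For packets of intermediate size both numbers are large. If $23/mv\le\sigma\le\tr_1/22$, then (\ref{bound}) is less than $10^{-100}$. This range contains the interval $[23/mv,\,r_1/22]$ on which \cite{bw} obtains $10^{-99}$.

\section{Conclusions}

The error bound of \cite{bw} follows from the tail of a gaussian and from the fact that a ball moving with the packet passes through the hole. The outer radius, the size of the flux and the distribution of the field do not enter the estimates, and asymptotic completeness is not needed. The truncated packet never touches the magnet. Accordingly, Theorem \ref{main} holds with the same proof for every self-adjoint boundary condition on $\partial\Lambda$.

\appendix
\section{Appendix. The Free Evolution of Gaussian States}

\begin{lemma}
Let $w$ and $s$ be as in (\ref{ws}). For every $t\in\R$ and $\beta\ge1$,
\begin{equation}\label{tail}
\int_{s\ge\beta-1}|\psi_{\bv,0}|^2\,dx\le\frac{2e}{\sqrt\pi}\,\beta^{1/2}e^{-\beta}.
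\end{equation}
If $F$ is $C^1$ and piecewise $C^2$, then for every $t$ and almost every $x$,
\begin{equation}\label{comm}
\Big(im\partial_t+\frac12\Delta\Big)\big(F(s)\psi_{\bv,0}\big)
=\frac{2sF''(s)+(3-2s)F'(s)}{w^2}\,\psi_{\bv,0}.
\end{equation}
\end{lemma}

\begin{proof}
Put $y:=x-\bv t$. The solution of $(im\partial_t+\frac12\Delta)\psi_{\bv,0}=0$ with initial value $\varphi_\bv$ is
\[
\psi_{\bv,0}=\frac{\sigma^{3/2}}{\pi^{3/4}(\sigma^2+it/m)^{3/2}}
\exp\Big(im\bv\cdot x-\frac{imv^2t}{2}-\frac{y^2}{2(\sigma^2+it/m)}\Big).
\]
Since $(\sigma^2+it/m)^{-1}=(1-i\tan\tau)/w^2$, we have
\[
|\psi_{\bv,0}|^2=\pi^{-3/2}w^{-3}e^{-s},\qquad
\nabla\psi_{\bv,0}=\Big(im\bv-(1-i\tan\tau)\frac{y}{w^2}\Big)\psi_{\bv,0}.
\]
In polar coordinates the left-hand side of (\ref{tail}) equals
\[
\frac{2}{\sqrt\pi}\int_{\beta-1}^\infty s^{1/2}e^{-s}\,ds
=\frac{2e^{1-\beta}}{\sqrt\pi}\int_0^\infty(\beta-1+r)^{1/2}e^{-r}\,dr.
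\]
By the Cauchy-Schwarz inequality the last integral is at most $\big(\int_0^\infty(\beta-1+r)e^{-r}dr\big)^{1/2}=\beta^{1/2}$. This proves (\ref{tail}).

By the product rule and the free equation, the left-hand side of (\ref{comm}) is
\[
\frac12\big(F''|\nabla s|^2+F'\Delta s\big)\psi_{\bv,0}
+F'\big(im(\partial_ts)\,\psi_{\bv,0}+\nabla s\cdot\nabla\psi_{\bv,0}\big).
\]
Here $\nabla s=2y/w^2$, $|\nabla s|^2=4s/w^2$ and $\Delta s=6/w^2$. Using $m\partial_t(w^2)=2\tan\tau$, we also find
\begin{align*}
im\,\partial_ts&=-\frac{2i}{w^2}\,(m\bv\cdot y+s\tan\tau),\\
\nabla s\cdot\nabla\psi_{\bv,0}&=\Big(\frac{2i}{w^2}\,(m\bv\cdot y+s\tan\tau)-\frac{2s}{w^2}\Big)\psi_{\bv,0}.
\end{align*}
The terms that contain $\bv$ and $\tan\tau$ cancel, and (\ref{comm}) follows.
\end{proof}

\end{document}
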